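\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\vec\jmath}
\newcommand{\fv}{\vec f}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{The sharp range of uniform estimates on paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the face directions, and the exponents $0<p_i\le\infty$, for which paraproducts over polyhedra of scales and their maximal truncations obey uniform estimates (Theorems \ref{main} and \ref{sharp}).
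\end{abstract}

\maketitle

\section{Introduction}

This article determines how far the uniform paraproduct estimates of Muscalu, Tao and Thiele \cite{mtt} extend, both in the shape of the polyhedron of scales and in the exponents.

We work on $\R^d$. A Fourier multiplier is \emph{adapted to scale $j$} if its symbol $m$ is supported in $\{|\xi|\le2^j\}$ and satisfies $|\partial^\alpha m|\le C_02^{-j|\alpha|}$ up to a sufficiently large order, depending on $d$ and the exponents below. For $1\le i\le n$ and $j\in\Z$, let $Q_{j,i}$ be adapted to scale $j$, with symbol vanishing at the origin. The model case is $Q_{j,i}=\Delta_j:=P_j-P_{j-1}$. Here $P_j$ has symbol $\varphi(2^{-j}\xi)$, where $\varphi$ is smooth, supported in $\{|\xi|\le1\}$ and equal to $1$ on $\{|\xi|\le4/5\}$. For $\Omega\subset\Z^n$ put
\[
\Pi_\Omega(\fv)=\sum_{\jv\in\Omega}\prod_{i=1}^nQ_{j_i,i}f_i,
\qquad
\Pi^*_\Omega(\fv)=\sup_R|\Pi_{\Omega\cap R}(\fv)|,
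\]
where $R$ runs over all finite \emph{boxes}, that is, products of intervals of $\Z$. For Schwartz functions the first sum converges absolutely.

Suppose that $d=1$, that $\Omega$ is cut out by inequalities $j_a\ge j_b+A$, and that $1<p_i<\infty$ with $\sum1/p_i=1$. The main theorem of \cite{mtt} states that
\begin{align}
\Big|\int\Pi_\Omega(\fv)\Big|&\le C\prod_{i=1}^n\|f_i\|_{p_i},\label{form}\\
\Big\|\sup_{j_n}\Big|\sum_{j_1,\dots,j_{n-1}:\,\jv\in\Omega}\ \prod_{i=1}^{n-1}Q_{j_i,i}f_i\Big|\Big\|_{p_n'}&\le C\prod_{i=1}^{n-1}\|f_i\|_{p_i},\label{max}
\end{align}
uniformly in the offsets $A$. It is natural to ask whether such estimates hold for all convex polyhedra and for all exponents, including the endpoints $p_i=\infty$ that were left aside in \cite{mtt}. Our positive result concerns the following sets.

\begin{definition}
A \emph{staircase} is a subset of $\Z^2$ whose indicator function, after possibly reflecting one or both axes, is nonincreasing in both variables. A \emph{cell} in $\Z^n$ is the intersection of a box with any family of sets $\{\jv:(j_a,j_b)\in E\}$, where $a\ne b$ and $E$ is a staircase. The pairs $\{a,b\}$ used in this description are the \emph{edges} of the cell.
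\end{definition}

Any inequality $U(j_a)\le U'(j_b)$ or $U(j_a)<U'(j_b)$ with $U,U'$ monotone defines a staircase. In particular, any system of linear inequalities with real coefficients and at most two variables in each inequality defines a cell.

We write $H^p$ for the real Hardy space if $0<p\le1$, and $H^p=L^p$ if $1<p\le\infty$. Functions with a finite exponent are assumed a priori to lie in $L^2$.

\begin{theorem}\label{main}
Let $0<p_1,\dots,p_n\le\infty$ and $1/p=\sum1/p_i$, and let $\Omega\subset\Z^n$ be a cell. If some exponents are infinite, assume that
\begin{itemize}
\item[(a)] no edge $\{a,b\}$ has $p_a=p_b=\infty$;
\item[(b)] if $p_i=\infty$, then $\|\sum_{j\in I}Q_{j,i}\|_{L^\infty\to L^\infty}\le C_0$ for all finite intervals $I$.
\end{itemize}
Then
\begin{equation}\label{mainest}
\|\Pi^*_\Omega(\fv)\|_p\le C\prod_{i=1}^n\|f_i\|_{H^{p_i}},
\end{equation}
where $C$ depends only on $n$, $d$, $C_0$ and the $p_i$. One may replace $H^1$ by $L^1$ on the right if one replaces $L^p$ by $L^{p,\infty}$ on the left.
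\end{theorem}

The case $p=1$ gives \eqref{form}. The theorem also gives \eqref{max}, because the sections of a cell are intersections of one fixed cell with varying boxes. Condition (b) holds for $\Delta_j$, and more generally for consecutive differences of adapted multipliers. Some such condition is needed already for $\Omega=\Z^n$, where $\Pi_\Omega$ is a product of singular integrals. The same example shows that $L^\infty$ cannot be replaced by BMO.

The remaining restrictions in Theorem \ref{main} are also necessary, even without the supremum over boxes. For $\nu\in\R^n$ and $A\in\R$ let $\Omega(\nu,A)=\{\jv\in\Z^n:\nu\cdot\jv\ge A\}$.

\begin{theorem}\label{sharp}
Let $Q_{j,i}=\Delta_j$, $0<p_i\le\infty$ and $1/p=\sum1/p_i$.
\begin{itemize}
\item[(i)] Suppose that $\nu$ has at least three nonzero entries, or exactly two nonzero entries $\nu_a,\nu_b$ with $p_a=p_b=\infty$. Then for every $A$ the operator $\Pi_{\Omega(\nu,A)}$ is unbounded from $\prod H^{p_i}$ to $L^p$.
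\item[(ii)] Let $n\ge4$, $p=1$ and $p_i>1$. If $\nu$ has at least three nonzero entries, then \eqref{form} does not hold for $\Omega(\nu,A)$ uniformly in $A$. For $n=4$ it fails for the single set $\{j_1+j_3\le2j_2\}$.
\item[(iii)] For $n=2$, the operator $\sup_{A\in\Z}|\sum_jP_{j+A}f_1\,\Delta_jf_2|$ is unbounded from $H^{p_1}\times H^{p_2}$ to $L^p$. In particular \eqref{max} fails for $\{j_1\le j_2+j_3\}\subset\Z^3$.
\end{itemize}
\end{theorem}

Together the two theorems give a complete classification. Take $Q_{j,i}=\Delta_j$, and fix the exponents and any set $\mathcal N\subset\R^n$. \emph{The estimate \eqref{mainest} holds uniformly over all polyhedra with face normals in $\mathcal N$ if and only if every $\nu\in\mathcal N$ has at most two nonzero entries, at most one of which belongs to an infinite exponent.} The restriction $n\ge4$ in (ii) is sharp as well, as we show at the end of Section \ref{prelim}.

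Let us compare these results with the literature after \cite{mtt}. The extensions known to us concern sums over a single scale parameter, as in \cite[Corollary 1.2]{mtt}. Li \cite{li} treated bilinear paraproducts with scales $L_ik+M_i$ for $p_i>1$ and $p>1/2$, uniformly in the $M_i$. Bernicot \cite{ber} treated the scales $k+M_i$, and the associated class of multipliers, on all Hardy spaces with finite exponents, and obtained some $L^\infty$ and weak type cases. Recently Guo, Li and Zhan \cite{glz} treated $n$-linear paraproducts with scales $L_ik+M_i$ for $p_i>1$ and $p>1/n$. The constants in \cite{li,glz} are allowed to depend on the slopes $L_i$. (Those two papers also study translated paraproducts, which we do not consider.) In the one-parameter setting, Theorem \ref{main} gives the following.

\begin{corollary}\label{cor}
Let $U_1,\dots,U_n:\Z\to\Z$ be strictly monotone. Let $\pi_{k,i}$ be adapted to scale $U_i(k)$, and let the symbols of the $\pi_{k,1}$ vanish at the origin. If $0<p_i\le\infty$, $p_1<\infty$ and $1/p=\sum1/p_i$, then for Schwartz functions
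\[
\Big\|\sup_I\Big|\sum_{k\in I}\prod_{i=1}^n\pi_{k,i}f_i\Big|\Big\|_p\le C\prod_{i=1}^n\|f_i\|_{H^{p_i}},
\]
where $I$ runs over finite intervals and $C$ does not depend on the $U_i$.
\end{corollary}

On the negative side, Grafakos and Kalton \cite{gk} used a martingale model to show that $\sum a_{jk}\Delta_jf\Delta_kg$ can be unbounded for bounded coefficients $a_{jk}$. Their examples contain arbitrary sign patterns. We also pass through martingales, but our coefficients are the indicator function of one half-space, and a different construction is needed.

Theorem \ref{main} is proved in Sections \ref{prelim}--\ref{top}. From \cite{mtt} we take the induction on the order of a maximal paraproduct, the distinction between dominant and competing frequencies, and the idea of rearranging constraints until the sum factors. We carry out the rearrangement by eliminating variables, in the manner of Fourier and Motzkin. The bounded functions are handled by summation by parts, which is related to the telescoping arguments of \cite{mtt,li}. Theorem \ref{sharp} is proved in Sections \ref{mart} and \ref{transfer}, and Corollary \ref{cor} in Section \ref{corproof}.

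\section{Notation and preliminaries}\label{prelim}

Intervals and boxes may be empty or infinite, and monotone functions may take the values $\pm\infty$ unless we say otherwise. We use cells in $\Z^V$ for any finite set $V$. Implicit constants, and the number of terms in a ``bounded'' sum, never depend on the cell. The \emph{spectrum} of a function is the support of its Fourier transform.

\begin{definition}
An \emph{annular sequence} is a sequence $F=(F_j)_{j\in\Z}$ of bounded functions, only finitely many of them nonzero, such that $F_j$ has spectrum in $\{2^{j-3}\le|\xi|\le2^j\}$. Put $SF=(\sum_j|F_j|^2)^{1/2}$. For $q<\infty$ we require $F_j\in L^2$ and set $\|F\|_q=\|SF\|_q$. For $q=\infty$ we set
\[
\|F\|_\infty=\sup_I\Big\|\sum_{j\in I}F_j\Big\|_\infty+\|F\|_{\mathcal C},
\qquad
\|F\|_{\mathcal C}^2=\sup_{D_0}\frac1{|D_0|}\sum_{D\subset D_0}|D|\sup_D|F_{j(D)}|^2 .
\]
Here $I$ is an interval, $D$ and $D_0$ are dyadic cubes, and $2^{-j(D)}$ is the side length of $D$.
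\end{definition}

We shall deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{annular}
Let the exponents and the cell $\Omega$ be as in Theorem \ref{main}, subject to {\rm(a)}. Then for annular sequences $F_1,\dots,F_n$,
\[
\Big\|\sup_R\Big|\sum_{\jv\in\Omega\cap R}\prod_iF_{i,j_i}\Big|\Big\|_p\lesssim\prod_i\|F_i\|_{p_i}.
\]
\end{theorem}

We use three classical facts; see \cite[Section 2.2]{gra}. Let $0<q<\infty$ and $0<r<\min(q,1)$, and let $M_rg=(M|g|^r)^{1/r}$, where $M$ is the Hardy--Littlewood maximal operator. The first is Peetre's inequality: if $Z_k$ is bounded with spectrum in $\{|\xi|\le C2^k\}$, then
\[
Z_k^\sharp(x):=\sup_y\frac{|Z_k(x-y)|}{(1+2^k|y|)^{d/r}}\lesssim M_rZ_k(x).
\]
The second is the Fefferman--Stein inequality: $M_r$ is bounded on $L^q(\ell^s)$ for $1\le s\le\infty$. The third is that, for $g\in L^2$,
\begin{equation}\label{lp}
\big\|\sup_k|P_kg|\big\|_q\lesssim\|(\Delta_kg)\|_{L^q(\ell^2)}\approx\|g\|_{H^q}.
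\end{equation}

The next lemma collects standard consequences. Compare \cite[Section 2]{glz} for \eqref{maxsum}. The sets $E_D$ in the proof are a device of Frazier and Jawerth \cite{fj}.

\begin{lemma}
Let $0<q<\infty$. If finitely many $G_k\in L^2$ have spectrum in $\{C^{-1}2^k\le|\xi|\le C2^k\}$, then
\begin{equation}\label{maxsum}
\Big\|\sup_I\Big|\sum_{k\in I}G_k\Big|\Big\|_q\lesssim\|(G_k)\|_{L^q(\ell^2)}.
\end{equation}
If $F$ is annular with $\|F\|_{\mathcal C}\le1$, if $|c|\le C$, and if the $Z_k$ are bounded with spectrum in $\{|\xi|\le C2^k\}$, then
\begin{align}
\|(F_{k+c}Z_k)\|_{L^q(\ell^2)}&\lesssim\|(Z_k)\|_{L^q(\ell^\infty)},\label{car2}\\
\|(F_{k+c}Z_k)\|_{L^q(\ell^1)}&\lesssim\|(Z_k)\|_{L^q(\ell^2)}.\label{car1}
\end{align}
\end{lemma}

\begin{proof}
Let $g=\sum G_k$. Then $\sum_{k\le m}G_k=P_mg+O(\sup_kG_k^\sharp)$ and $|\Delta_mg|\lesssim\sum_{k=m+O(1)}G_k^\sharp$. So \eqref{maxsum} follows from the three facts above.

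For the other two estimates we shift the index so that $c=0$. Let $b_D$ and $z_D$ be the suprema over $D$ of $|F_{j(D)}|$ and $|Z_{j(D)}|$, and put
\[
E_D=\Big\{x\in D:\sum_{D'\subset D}b_{D'}^2\one_{D'}(x)\le2\Big\}.
\]
Chebyshev's inequality gives $|E_D|\ge|D|/2$, so $\one_D\lesssim M_r\one_{E_D}$. By considering the largest $D$ with $b_D\ne0$ and $x\in E_D$, we see that $\sum_Db_D^2\one_{E_D}(x)\le2$. For $(s,t)=(2,\infty)$ or $(1,2)$, the Fefferman--Stein and H\"older inequalities now give
\[
\|(b_Dz_D\one_D)\|_{L^q(\ell^s)}\lesssim\|(b_Dz_D\one_{E_D})\|_{L^q(\ell^s)}\lesssim\|(z_D\one_D)\|_{L^q(\ell^t)}\lesssim\|(Z_k^\sharp)\|_{L^q(\ell^t)}.
\]
The last quantity is $\lesssim\|(Z_k)\|_{L^q(\ell^t)}$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{annular}]
By monotone convergence we may restrict to $R\subset[-J,J]^n$ and assume that $Q_{j,i}=0$ for $|j|>J$. We claim that there are annular sequences $F_i^l$ with
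\begin{equation}\label{expand}
Q_{j,i}f_i=\sum_{l\ge-2}2^{-l}F^l_{i,j-l}\quad(|j|\le J),\qquad\|F_i^l\|_{p_i}\lesssim\|f_i\|_{H^{p_i}}.
\end{equation}
A translate of a cell is a cell with the same edges. Hence \eqref{mainest} follows from \eqref{expand} and Theorem \ref{annular} by summing geometric series.

To prove the claim we drop the index $i$ from $Q$, $F$ and $f$. The symbol of $Q_{m+l}$ vanishes at the origin, so $2^lQ_{m+l}\Delta_m$ is adapted to scale $m$, uniformly in $l$. If $p_i<\infty$, take $F^l_m=2^lQ_{m+l}\Delta_mf$. Then $|F^l_m|\lesssim(\Delta_mf)^\sharp$, which gives \eqref{expand}.

If $p_i=\infty$, let $b=\sum_jQ_jf$, so that $\|b\|_\infty\lesssim\|f\|_\infty$ by (b). The multiplier $\tilde Q_k=P_{k+1}\sum_{j>k}Q_j$ is adapted to scale $k+1$, its symbol vanishes at the origin, and $\sum_{j\le k}Q_jf=P_{k+1}b-\tilde Q_kf$. With $H^l_m=2^l\tilde Q_{m+l}\Delta_mf$ we therefore have
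\[
Q_kf=\Delta_{k+1}b-\sum_{l\ge-2}2^{-l}\big(H^l_{k-l}-H^l_{k-l-1}\big).
\]
Restrict the sequences $(\Delta_mb)_m$ and $(H^l_m-H^l_{m-1})_m$ to the finite intervals of indices that are needed. They are then annular. Their sums over intervals telescope, and so are $O(\|f\|_\infty)$. Their $\mathcal C$-norms are $O(\|f\|_\infty)$ by the usual Carleson measure estimate for bounded functions. This proves \eqref{expand}.

For the weak type assertion, replace $L^q$ by $L^{q,\infty}$ for every finite $q$ throughout Sections \ref{prelim} and \ref{top}. The arguments there use only the quasi-triangle, H\"older and Fefferman--Stein inequalities and the first inequality in \eqref{lp}. All of these hold in $L^{q,\infty}$: the Fefferman--Stein inequality by interpolation, and the inequality in \eqref{lp} by the main theorem of \cite{he}. One concludes with the classical bound $\|(\Delta_kf)\|_{L^{1,\infty}(\ell^2)}\lesssim\|f\|_1$.
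\end{proof}

We note in passing that for $n\le3$ and $1<p_i<\infty$, the estimate \eqref{form} holds uniformly for the lattice points of \emph{all} convex sets. We may assume that the set is bounded. For $n=2$ its lattice points are those of a polygon, so they form a cell. For $n=3$, use \eqref{expand}. The integral of $\prod F_{i,j_i}$ vanishes unless $\jv$ lies in one of the planes $j_a=j_b+c$ with $a\ne b$ and $|c|\le5$. The lattice points of a bounded convex subset of such a plane form a cell, and we conclude by inclusion--exclusion and Theorem \ref{annular}.

\section{Elimination of variables}\label{elim}

This section is purely combinatorial. The first lemma rewrites a cell so that a chosen variable is subject to a single constraint.

\begin{lemma}\label{one}
Let $\Gamma\subset\Z^V$ be a cell, let $x\in V$, and write $\jv=(j_x,\jv\,')$. For every box $R$ there is an identity
\[
\one_{\Gamma\cap R}(\jv)=\sum_\alpha\pm\one(j_x\le U_\alpha)\,\one_{\Gamma_\alpha\cap R_\alpha}(\jv\,')
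\]
with $O_{|V|}(1)$ terms, in which the $R_\alpha$ are boxes, the $\Gamma_\alpha$ are cells, and each $U_\alpha$ is either
\begin{itemize}
\item[(1)] a constant in $\Z\cup\{\pm\infty\}$, or
\item[(2)] a monotone function of one variable $j_y$, where $\{x,y\}$ is an edge of $\Gamma$.
\end{itemize}
Only the boxes $R_\alpha$ and the constants in {\rm(1)} depend on $R$. The cell $\Gamma_\alpha$ is defined by the conditions of $\Gamma$ that do not involve $x$, together with conditions on neighbours of $x$. If $j_x\le U_0(j_z)$ is one of the staircase conditions of $\Gamma$, then $U_\alpha(j_y)\le U_0(j_z)$ on $\Gamma_\alpha$ for every term of kind {\rm(2)}.
\end{lemma}

\begin{proof}
An intersection of staircases with the same orientation is a staircase, so we may assume that each edge carries at most four conditions. A staircase condition involving $x$ reads $j_x\le U(j_y)$ or $j_x>U(j_y)$, with $U$ monotone. The box conditions on $j_x$ coming from $\Gamma$ and $R$ together read $u'<j_x\le u''$. Write each lower bound as $\one(j_x>U)=1-\one(j_x\le U)$ and expand. In each resulting term $j_x$ is subject only to
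\[
j_x\le\min(U_1,\dots,U_s,u).
\]
Here $u$ is a constant, the $U_t$ are monotone functions of single neighbours of $x$, and the original staircase upper bounds all appear among the $U_t$. If two of the $U_t$ have the same variable and the same direction of monotonicity, replace them by their minimum.

Now split according to the first entry of $(U_1,\dots,U_s,u)$ that attains the minimum. This imposes three kinds of conditions. A comparison between $U_t$ and $u$ restricts one variable to an interval, and we put it in $R_\alpha$. A comparison between functions of different variables is a staircase. A comparison between two functions of the same variable is an interval condition, because they have opposite directions of monotonicity. We put the last two kinds in $\Gamma_\alpha$. If $U_t$ is the selected entry, then $U_t\le U_{t'}$ on $\Gamma_\alpha$ for all $t'$, which gives the final assertion.
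\end{proof}

The second lemma separates a dominant scale $k$ from the truncating box. The essential point is that $k$ remains dominant over all the variables that stay attached to it. A \emph{height} is a maximum of finitely many monotone functions on $\Z$. Equivalently, it is the maximum of one nondecreasing and one nonincreasing function.

\begin{lemma}\label{sep}
Let $h_i$, $i\in V$, be heights, and let $\Gamma\subset\Z^V\times\Z$ be a cell on which $h_i(j_i)\le k$ for all $i\in V$. For every box $R\subset\Z^V\times\Z$ there is an identity
\begin{equation}\label{sepid}
\one_{\Gamma\cap R}(\jv,k)=\sum_\alpha\pm\one_{I_\alpha}(k)\,\one_{\Gamma_\alpha}(\jv_{W_\alpha},k)\,\one_{\Gamma'_\alpha\cap R_\alpha}(\jv_{V\setminus W_\alpha})
\end{equation}
with $O_{|V|}(1)$ terms. Here $W_\alpha\subset V$, the sets $\Gamma_\alpha$ and $\Gamma'_\alpha$ are cells, and $h_i(j_i)\le k$ on $\Gamma_\alpha$ for all $i\in W_\alpha$. Only the intervals $I_\alpha$ and the boxes $R_\alpha$ depend on $R$.
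\end{lemma}

\begin{proof}
We induct on $|V|$, the case $V=\emptyset$ being trivial. Each condition $h_i(j_i)\le k$ is an intersection of two staircases, and we add these to the description of $\Gamma$.

Pick $x\in V$. We can split $\Z$ into two intervals, on each of which $h_x$ equals one of its two monotone constituents. It suffices to decompose $\one_J(j_x)\one_{\Gamma\cap R}$ for one such interval $J$. After reflecting $j_x$ if necessary, we may assume that the corresponding constituent $h$ is nondecreasing. The condition $h(j_x)\le k$ of $\Gamma$ then reads $j_x\le U_0(k)$. Lemma \ref{one} yields terms
\[
\pm\one_J(j_x)\,\one(j_x\le U)\,\one_{\Gamma''\cap R''}(\jv_{V\setminus\{x\}},k),
\]
where $h_i(j_i)\le k$ on $\Gamma''$ for $i\ne x$. We apply the induction hypothesis to the last factor, and then reinsert $x$. There are three possibilities.

If $U$ is a constant, we put $x$ in $V\setminus W_\alpha$ and put the conditions on $j_x$ in $R_\alpha$.

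If $U=U(k)$, then $U(k)\le U_0(k)$ on $\Gamma''$, so the term is unchanged if we also impose $h(j_x)\le k$. We put $x$ in $W_\alpha$ and put all three conditions on $j_x$ in $\Gamma_\alpha$.

If $U=U(j_y)$ with $y\in V$, let $g(m)=\sup\{h(m'):m'\in\Z,\ m'\le U(m)\}$. This function is monotone. Since $U(j_y)\le U_0(k)$ on $\Gamma''$, we have $g(j_y)\le k$ there. We may therefore apply the induction hypothesis with the height $\max(h_y,g)$ in place of $h_y$. In each resulting term we put $x$ on the same side as $y$, and add the conditions $j_x\in J$ and $j_x\le U(j_y)$ to the corresponding cell. If $y\in W_\alpha$, then $h_x(j_x)=h(j_x)\le g(j_y)\le k$ on the new cell $\Gamma_\alpha$, as required.
\end{proof}

\section{The cluster of top frequencies}\label{top}

We now prove Theorem \ref{annular}. The bounded functions will enter only through their partial sums, as factors attached to the other variables.

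\begin{definition}
Let $V$ and $L$ be disjoint finite sets. For $i\in V$, let $p_i<\infty$ and let $F_i$ be annular with $\|F_i\|_{p_i}\le1$. For $l\in L$, let $F_l$ be annular with $\|F_l\|_\infty\le1$, let $y(l)\in V$, let $U_l:\Z\to\Z$ be monotone, and put $\beta_l(m)=\sum_{j\le m}F_{l,j}$. For a cell $\Gamma\subset\Z^V$, the \emph{decorated paraproduct} and its maximal version are
\[
\Sigma_\Gamma=\sum_{\jv\in\Gamma}\ \prod_{i\in V}F_{i,j_i}\prod_{l\in L}\beta_l\big(U_l(j_{y(l)})\big),\qquad\Sigma^*_\Gamma=\sup_R|\Sigma_{\Gamma\cap R}|.
\]
Their \emph{order} is $|V|+|L|$.
\end{definition}

For $W\subset V$ we write $1/p(W)=\sum_{i\in W}1/p_i$.

\begin{proposition}\label{dec}
We have $\|\Sigma^*_\Gamma\|_{p(V)}\lesssim1$, with a constant depending only on $d$, the order and the exponents.
\end{proposition}

This implies Theorem \ref{annular}. Indeed, normalize all the sequences. For each $x$ with $p_x=\infty$ in turn, apply Lemma \ref{one} and sum over $j_x$. By (a), all neighbours of $x$ have finite exponents, so (a) persists at each step. A term of kind (1) produces a factor of modulus at most $1$ that does not depend on the remaining indices. A term of kind (2) produces a factor $\beta_x(U(j_y))$ with $p_y<\infty$. As $F_x$ has only finitely many nonzero terms, we may truncate $U$ so that it takes finite values. We are left with a bounded sum of maximal decorated paraproducts.

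We prove Proposition \ref{dec} by induction on the order, which we call $n$. The case $n=0$ is trivial. Fix an integer $\kappa$ with $2^\kappa\ge16n$. For $i\in V$ put $y(i)=i$ and $U_i(m)=m$. Each factor $\tau\in V\cup L$ then has a \emph{scale} $s_\tau(\jv)=U_\tau(j_{y(\tau)})$, and has spectrum in $\{|\xi|\le2^{s_\tau(\jv)}\}$.

Given $\jv$, let $k(\jv)$ be the largest of these scales with the property that no scale lies in $(k(\jv)-\kappa,k(\jv))$. Let $T$ be the set of $\tau$ with $s_\tau(\jv)\ge k(\jv)$, and let $c_\tau=s_\tau(\jv)-k(\jv)\in[0,n\kappa]$ for $\tau\in T$. We call $(T,(c_\tau))$ the \emph{type} of $\jv$. There are boundedly many types, so we may fix one that occurs and sum only over $\jv$ of that type. A point $\jv$ has this type, with $k(\jv)=k$, exactly when
\begin{equation}\label{type}
s_\tau(\jv)=k+c_\tau\quad(\tau\in T),\qquad s_\tau(\jv)\le k-\kappa\quad(\tau\notin T).
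\end{equation}
For $i\in V\setminus T$ define the height $h_i=\kappa+\max\{U_\tau:\tau\notin T,\ y(\tau)=i\}$. Put also
\[
\gamma_k=\prod_{l\in T\cap L}\beta_l(k+c_l),\qquad e_k=\sum_{l\in T\cap L}\ \sum_{-\kappa<c\le n\kappa+1}|F_{l,k+c}|.
\]
We shall use two observations. First, $|\beta_l|\le1$ for all $l$, and
\begin{equation}\label{lower}
|\beta_l(k+c)-\beta_l(k-\kappa)|\le e_k\qquad(l\in T\cap L,\ 0\le c\le n\kappa+1).
\end{equation}
Second, a product of at most $n$ factors of scale at most $k-\kappa$ has spectrum in $\{|\xi|\le2^{k-4}\}$. If we multiply it by one function $F_{\tau,k+c}$ with $0\le c\le n\kappa+1$, the result satisfies the spectral hypothesis of \eqref{maxsum}.

\medskip
\noindent{\bf Case 1: $T$ meets $V$.}
Substitute $j_i=k+c_i$ for $i\in T\cap V$, so that the summation variables are $k$ and $\jv_{V\setminus T}$. The box $R$ becomes a box in these variables. Among the conditions of $\Gamma$ and \eqref{type}, those that now involve $k$ alone define a set $K\subset\Z$. The others define a cell on which $h_i(j_i)\le k$ for $i\in V\setminus T$. Let $\omega_k$ be $\one_K(k)$ times the product of the factors $l\in L\setminus T$ with $y(l)\in T$. Then $|\omega_k|\le1$, and for $k\in K$ these factors have scale at most $k-\kappa$.

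By Lemma \ref{sep}, our maximal function is at most a bounded sum of products
\begin{equation}\label{case1}
\sup_I\Big|\sum_{k\in I}\gamma_k\omega_kZ_k\prod_{i\in T\cap V}F_{i,k+c_i}\Big|\cdot\Sigma^*_{\Gamma'}.
\end{equation}
Here, for some $W\subset V\setminus T$, the function $Z_k$ is the sum over $\{\jv_W:(\jv_W,k)\in\Gamma_\alpha\}$ of the product of the factors $\tau\notin T$ with $y(\tau)\in W$. All these factors have scale at most $k-\kappa$. The remaining factors make up $\Sigma^*_{\Gamma'}$, whose variables are $V\setminus(T\cup W)$.

The sections of $\Gamma_\alpha$ are intersections of a fixed cell with boxes. So $Z_*=\sup_k|Z_k|$ is dominated by a maximal decorated paraproduct. As $T\ne\emptyset$, the induction hypothesis applies to both $Z_*$ and $\Sigma^*_{\Gamma'}$. By H\"older's inequality it remains to bound the first factor of \eqref{case1} in $L^q$, where $q=p(W\cup(T\cap V))$.

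If $|T\cap V|\ge2$, the Cauchy--Schwarz inequality bounds that factor pointwise by $Z_*\prod_{i\in T\cap V}SF_i$, which suffices. If $T\cap V=\{i\}$, replace $\gamma_k$ by $\prod_{l\in T\cap L}\beta_l(k-\kappa)$. By \eqref{lower} the error is at most
\[
Z_*\sum_ke_k|F_{i,k+c_i}|,
\]
and the sum here is bounded in $L^{p_i}$ by \eqref{car1}. After the replacement \eqref{maxsum} applies, and gives the bound $\|Z_*\,SF_i\|_q\lesssim1$.

\medskip
\noindent{\bf Case 2: $T\subset L$.}
Choose $l_0\in T$ with $c_{l_0}=0$, and substitute $k=s_{l_0}(\jv)$ in \eqref{type}. Each resulting condition is either an intersection of staircases or a condition on $j_{y(l_0)}$ alone. We enforce those of the second kind by setting some terms of $F_{y(l_0)}$ equal to zero, which does not increase its norm. Those of the first kind, together with $\Gamma$, define a cell $\Gamma^0$.

The product of the factors in $T$ is
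\[
\gamma_{s_{l_0}(\jv)}=\gamma_\infty-\sum_{k\ge s_{l_0}(\jv)}(\gamma_{k+1}-\gamma_k),
\]
where $\gamma_\infty$ is the eventual value of $\gamma_k$. Since $|\gamma_\infty|\le1$, the first term is covered by the induction hypothesis. The second leads to a sum over $(\jv,k)\in\tilde\Gamma\cap(R\times\Z)$, where
\[
\tilde\Gamma=\{(\jv,k):\jv\in\Gamma^0,\ s_{l_0}(\jv)\le k,\ h_i(j_i)\le k\text{ for all }i\in V\}.
\]
We were free to add the last conditions, since by \eqref{type} they hold for every nonzero term. Lemma \ref{sep} now gives a bounded sum of products
\[
\sup_I\Big|\sum_{k\in I}(\gamma_{k+1}-\gamma_k)Z_k\Big|\cdot\Sigma^*_{\Gamma'},
\]
with $W\subset V$, $Z_k$ and $\Sigma^*_{\Gamma'}$ as in Case 1. The induction hypothesis again applies to $Z_*$ and $\Sigma^*_{\Gamma'}$, and we must bound the first factor in $L^{p(W)}$.

If $W=\emptyset$, then $\Gamma_\alpha$ is a cell in $\Z$, that is, an interval, and $Z_k=\one_{\Gamma_\alpha}(k)$. The sum telescopes and has modulus at most $2$. If $W\ne\emptyset$, then $p(W)<\infty$, and \eqref{lower} gives
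\[
\gamma_{k+1}-\gamma_k=\sum_{l\in T}F_{l,k+c_l+1}\prod_{l'\in T\setminus\{l\}}\beta_{l'}(k-\kappa)+O(e_k^2).
\]
The main terms contribute $O(\|Z_*\|_{p(W)})$, by \eqref{maxsum} followed by \eqref{car2}. The error is at most a bounded sum of expressions $\sum_k|F_{l,k+c}F_{l',k+c'}Z_k|$. These obey the same bound, by \eqref{car1} followed by \eqref{car2}.

This proves Proposition \ref{dec}, and with it Theorems \ref{annular} and \ref{main}.

\section{A martingale construction}\label{mart}

We turn to the negative results. They rest on the fact that the paraproduct of two martingales can be made large if one may shift one of them in time after seeing the outcome.

\begin{definition}
Let $\cU,\cV\subset\R$ be finite. Let $\eps_u$ $(u\in\cU)$ and $\eta_v$ $(v\in\cV)$ be random variables of the form $\sqrt2\cos2\pi\theta$, with independent angles $\theta$ uniform on $\R/\Z$. A \emph{scheme} consists of real constants $x_u$, bounded real random variables $y_v$ depending only on $\eps$ and $(\eta_{v'})_{v'<v}$, and a real function $T$ of $(\eps,\eta)$ with finitely many values. We put
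\[
X=\sum_ux_u\eps_u,\qquad Y=\sum_vy_v\eta_v,\qquad Z=\sum_{u+T<v}x_u\eps_u\,y_v\eta_v,\qquad S=\sum_vy_v^2 .
\]
We assume that $X$ and $Y$ are not zero, and call $\E Z/(\|X\|_2\|Y\|_2)$ the \emph{gain} of the scheme.
\end{definition}

Note that $\|Y\|_2^2=\E S$ and $\E(Y\mid\eps)=0$. We may always assume that $u+t\ne v$ for all $u\in\cU$, $v\in\cV$ and all values $t$ of $T$. Indeed, adding a small positive constant to $T$ removes such ties and does not change $Z$.

\begin{proposition}\label{gain}
There are schemes with arbitrarily large gain.
\end{proposition}

The proof has two steps. In the first, many independent shifts are stored in the digits of a single one. In the second, $Y$ is run again on a rare unfavourable event. The latter step is reminiscent of L\'evy's theorem that Brownian paths have infinite $2$-variation.

\begin{proof}
Take $\cU=\{0\}$, $\cV=\{1\}$ and $x_0=y_1=1$, with $T=0$ if $\eps_0\eta_1>0$ and $T=2$ otherwise. This scheme has positive gain. Suppose for contradiction that the supremum $G_*>0$ of all gains is finite. Fix a scheme with $\|X\|_2=\|Y\|_2=1$ and gain $G>0$.

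\medskip
\noindent{\bf Step 1: concatenation.}
Let $N$ be large, and let $\delta>0$ be small depending on the scheme. We run $N$ copies of the scheme in succession, and denote the variables of the $m$th copy by $X_m,Y_m,Z_m,S_m,T_m$. Put $T_{<m}=\sum_{l<m}\delta^lT_l$. The $m$th copy uses the variables $\eps$ at the times $m+\delta^mu$, and the variables $\eta$ at the times
\[
m+T_{<m}+\delta^mv .
\]
The latter times are random. We therefore let the new set $\cV$ contain all their possible values, and give coefficient zero to those that are not used.

All times of the $m$th copy lie within $1/4$ of $m$, and $T_{<m}$ is determined by the earlier copies. Hence the new coefficients depend only on $\eps$ and on earlier $\eta$'s, and the copies are independent and identically distributed. Take the new shift to be $T=\sum_{m=1}^N\delta^mT_m$, and multiply all coefficients by $N^{-1/2}$. This is a scheme with $\|X\|_2=\|Y\|_2=1$.

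For $l\ne m$, the inequality
\[
l+\delta^lu+T<m+T_{<m}+\delta^mv
\]
is equivalent to $l<m$. For $l=m$ it reads $u+T_m+O(\delta)<v$, which is equivalent to $u+T_m<v$ because there are no ties. So the new scheme has $Z=N^{-1}\sum Z_m+\Lambda_N$ and $S=N^{-1}\sum S_m$, where
\[
\Lambda_N=\frac1N\sum_{l<m}X_lY_m .
\]
The products $X_lY_m$ with $l<m$ are orthonormal and have mean zero. Thus $\E Z=G$ and $\|\Lambda_N\|_2^2\le1/2$, and
\begin{equation}\label{lln}
\|Z-G-\Lambda_N\|_2\to0,\qquad\|S-1\|_2\to0\qquad(N\to\infty).
\end{equation}

We claim that $\Lambda_N$ converges in law to $\Lambda=\int_0^1B\,dB'$, where $B$ and $B'$ are independent standard Brownian motions. Split $\{1,\dots,N\}$ into $K$ nearly equal intervals. The pairs $l<m$ lying in a common interval contribute $O(K^{-1/2})$ in $L^2$. The vectors $(X_m,Y_m)$ have mean zero and identity covariance matrix. So, by the central limit theorem, the contribution of the other pairs converges in law to the left-endpoint Riemann sum for $\Lambda$ with mesh $1/K$. Letting $K\to\infty$ proves the claim.

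Conditionally on $B$, the variable $\Lambda$ is a nondegenerate Gaussian. Hence the event $E=\{\Lambda_N<-G_*\}$ satisfies
\[
\liminf_{N\to\infty}\PP(E)\ge\rho:=\PP(\Lambda<-G_*)>0 .
\]
The number $\rho$ does not depend on the scheme we started with.

\medskip
\noindent{\bf Step 2: a second run.}
We modify the concatenated scheme. Let $\eta'$ be an independent copy of $\eta$, and let primes denote quantities computed from $(\eps,\eta')$ in place of $(\eps,\eta)$. For a large constant $H$, add the times $v+H$, $v\in\cV$, with variables $\eta'_v$ and coefficients $\one_Ey'_v$. Let the shift be $T$ off $E$ and $T'+H$ on $E$. This is again a scheme, since $E$ depends only on $(\eps,\eta)$. On $E$, none of the original times $v$ satisfies $u+T'+H<v$. Therefore $X$ is unchanged, and
\[
Z^{\rm new}=Z+\one_E(Z'-Z),\qquad S^{\rm new}=S+\one_ES'.
\]

Each $Y'_m$ has conditional mean zero given $(\eps,\eta)$, so $\E(\one_E\Lambda'_N)=0$. The limits \eqref{lln} also hold for the primed quantities. Hence, as $N\to\infty$,
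\begin{align*}
\E Z^{\rm new}&=G-\E(\one_E\Lambda_N)+o(1)\ge G\,(1+\PP(E))+o(1),\\
\E S^{\rm new}&=1+\PP(E)+o(1).
\end{align*}
The new gain is thus at least $G\sqrt{1+\PP(E)}-o(1)$, and so $G_*\ge G\sqrt{1+\rho}$. Letting $G$ tend to $G_*$ gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{transfer}

We first treat normals with at least three nonzero entries. The two martingales of a scheme will become $f_1$ and $f_2$, while $f_3$ will select the shift. The passage from martingales to lacunary frequencies is a well-known device; see for instance \cite{bou}.

\medskip
\noindent{\bf Choice of coordinates.}
In each of the three parts we choose a point $o\in\R^n$ with $o_1<o_2<o_3$, and a number $\mu\ne0$, and we arrange that $\nu_1\nu_2\ne0$. We use a large parameter $\lambda$.

In (i), $\nu$ is not a multiple of a difference of two basis vectors, so $\nu^\perp$ contains a point $o$ with distinct coordinates. We relabel so that $\nu_1\nu_2\nu_3\ne0$ and $o_1<o_2<o_3$. We put $\mu=\nu_3$ and keep the given $A$.

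In (ii), we relabel so that $\nu_1$, $\nu_2$ and $\mu=\nu_3+\nu_4$ are nonzero. If $\nu$ has a zero entry we make it $\nu_4$, and otherwise we let $\nu_3,\nu_4$ be two entries of equal sign. We take $o_1=1$, $o_2=2$, $o_3=o_4=3$ and $o_i=-i$ for $i>4$, and put $A=\lambda\nu\cdot o$. For $\nu=(-1,2,-1,0)$ this gives $A=0$, which is the single set in the statement.

In (iii), we introduce a third function and take $\nu=(-1,1,1)$, $\mu=1$, $o=(1,2,3)$ and $A=\lambda\nu\cdot o$.

\medskip
\noindent{\bf Choice of scales.}
Let $G$ be large. Proposition \ref{gain}, followed by one more concatenation, gives a scheme without ties in which $\|X\|_2=\|Y\|_2=1$, all increments $x_u\eps_u$ and $y_v\eta_v$ have modulus at most $1$, and $\|Z-G\|_2\le1$, after increasing $G$ if necessary. Let $\sigma$ be the sign of $\nu_2$, and fix a small $\delta>0$. For $u\in\cU$, $v\in\cV$ and each value $t$ of $T$, put
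\[
j_1(u)=\Big\lfloor\lambda\Big(o_1-\frac{\sigma\delta u}{\nu_1}\Big)\Big\rfloor,\quad
j_2(v)=\Big\lfloor\lambda\Big(o_2+\frac{\sigma\delta v}{\nu_2}\Big)\Big\rfloor,\quad
j_3(t)=\Big\lfloor\lambda\Big(o_3-\frac{\sigma\delta t}{\mu}\Big)\Big\rfloor .
\]
In (ii) put also $j_4(t)=j_3(t)$. Every remaining index $i$ is called \emph{passive}, and uses the single scale $j_i=\lfloor\lambda o_i\rfloor$.

List the scales as $k_1<\dots<k_m$. For large $\lambda$ their order is fixed, and the gaps between them tend to infinity. The $j_1(u)$ precede the $j_2(v)$, which increase with $v$ and precede the $j_3(t)$. For the point $\jv$ given by $(u,v,t)$ we have
\[
\nu\cdot\jv-A=\lambda\sigma\delta\,(v-u-t)+O(1).
\]
So for large $\lambda$ it lies in $\Omega=\Omega(\nu,A)$ exactly when $\sigma(v-u-t)>0$. In (ii) there are also points with $j_3\ne j_4$. We restrict $\lambda$ to a sequence along which their membership in $\Omega$ is constant too.

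\medskip
\noindent{\bf Functions on the torus.}
Attach an angle $\theta_s$ to each scale $k_s$, using the angles of $\eps_u$ and $\eta_v$ for $j_1(u)$ and $j_2(v)$. We define functions $a_{i,j}$ on $(\R/\Z)^m$, equal to zero for unused $j$.

Let $a_{1,j_1(u)}=x_u\eps_u$ and $a_{2,j_2(v)}=y_v\eta_v$. In the order of increasing $j$, both are martingale difference sequences. For the first this holds in either direction of $u$, because the $x_u$ are constants. Stop each sequence as soon as the modulus of its partial sum, or its partial square function, exceeds $10$. By the inequalities of Doob and Chebyshev, with probability at least $0.95$ no stopping occurs, $|XY|\le100$, and $|Z-G|\le10$.

If $k_s=j_3(t)$, let $a_{3,k_s}=\one_{T=t}\,e^{2\pi i\theta_s}$. A passive index with scale $k_s$ is given the function $e^{2\pi i\theta_s}$. Consider
\[
\Psi=\sum_{\jv\in\Omega}\prod_ia_{i,j_i}.
\]
In (i) and (iii), when no stopping occurs, $|\Psi|$ equals $|Z|$ if $\sigma=1$ and $|XY-Z|$ if $\sigma=-1$. In (ii) we put $a_{4,k_s}=\one_{T=t}\,w\,e^{-2\pi i\theta_s}$ for $k_s=j_3(t)$. The terms with $j_3\ne j_4$ then vanish. We choose the unimodular function $w$, which depends only on the angles preceding all the $j_3(t)$, so that $\Psi\ge0$. The same formula for $|\Psi|$ holds. In all cases
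\[
\PP(|\Psi|\ge G-110)\ge0.95 .
\]

Each $a_{i,k_s}$ is a function of $\theta_1,\dots,\theta_{s-1}$ times $\cos2\pi\theta_s$ or $e^{\pm2\pi i\theta_s}$, and pointwise
\begin{equation}\label{bounds}
\Big|\sum_ja_{i,j}\Big|\le11,\qquad\Big(\sum_j|a_{i,j}|^2\Big)^{1/2}\le11,\qquad\sum_j|a_{3,j}|\le1 .
\end{equation}
Convolution with a product of Fej\'er kernels preserves both this structure and \eqref{bounds}, and converges boundedly in measure. We may therefore assume that the $a_{i,j}$ are trigonometric polynomials, that $|\Psi|\ge G/2$ with probability at least $1/2$, and in (ii) that $|\E\Psi|\ge G/2$.

\medskip
\noindent{\bf Functions on $\R^d$.}
Let $\theta(x)=(\frac342^{k_s}x_1)_{s=1}^m$. Fix a Schwartz function $\chi$ with compact spectrum, $0\le\chi\le1$ and $\chi(0)=1$. For small $\epsilon>0$ put
\[
f_i(x)=\chi(\epsilon x)\sum_ja_{i,j}(\theta(x)).
\]
If $\lambda$ is large and then $\epsilon$ is small, the $j$th summand has spectrum in $\{\frac122^j<|\xi|<\frac452^j\}$, and so it equals $\Delta_jf_i$. Thus $\Pi_\Omega(\fv)(x)=\chi(\epsilon x)^n\Psi(\theta(x))$, where $n=3$ in (iii). By \eqref{bounds} and \eqref{lp},
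\[
\|f_i\|_{H^{p_i}}\lesssim\epsilon^{-d/p_i},
\]
with a constant independent of $G$.

For every continuous function $\Phi$ on the torus, the mean of the periodic function $\Phi(\theta(x))$ tends to $\E\Phi$ as $\lambda\to\infty$. This is clear for characters, and follows in general by approximation. Taking $\lambda$ large and then $\epsilon$ small, we obtain
\[
\|\Pi_\Omega(\fv)\|_p\gtrsim G\epsilon^{-d/p},\qquad\text{and in (ii)}\quad\Big|\int\Pi_\Omega(\fv)\Big|\gtrsim G\epsilon^{-d}.
\]
Since $G$ is arbitrarily large, this proves (ii) and the first case of (i). It also proves (iii), because there $\sum_j|\Delta_jf_3|\le1$, and hence
\[
|\Pi_\Omega(\fv)|\le\sup_{A'\in\Z}\Big|\sum_jP_{j+A'}f_1\,\Delta_jf_2\Big|.
\]

\medskip
\noindent{\bf Two bounded functions.}
It remains to prove (i) when $\nu=(\nu_1,\nu_2,0,\dots,0)$ with $\nu_1\nu_2\ne0$ and $p_1=p_2=\infty$. Let $g$ be a Schwartz function with spectrum in $\{\frac12<|\xi|<\frac45\}$ and $g(0)=1$. Put $k_r=\lfloor-\lambda r/\nu_1\rfloor$ and $k'_s=\lfloor\lambda(s+\frac12)/\nu_2\rfloor$. For large $\lambda$ both sequences are strictly monotone, and $\nu_1k_r+\nu_2k'_s\ge A$ exactly when $r\le s$. Let
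\[
f_1(x)=\sum_{r=1}^N(-1)^rg(2^{k_r}x),\qquad f_2(x)=\sum_{s=1}^N(-1)^sg(2^{k'_s}x).
\]
These functions are bounded uniformly in $N$, since the signs alternate and $g(y)=\one_{|y|\le1}+O(\min(|y|,|y|^{-1}))$. For $i>2$ let $f_i(x)=g(2^kx)$. Then $\Pi_\Omega(\fv)(x)=h(x)g(2^kx)^{n-2}$, where $h$ is bounded, continuous and independent of $k$, and
\[
h(0)=\sum_{1\le r\le s\le N}(-1)^{r+s}=\lceil N/2\rceil .
\]
Letting $k\to\infty$ shows that the operator norm is $\gtrsim N$. This completes the proof of Theorem \ref{sharp}.

\section{Proof of Corollary \ref{cor}}\label{corproof}

For $i\ge2$, let $c_{k,i}$ be the value at the origin of the symbol of $\pi_{k,i}$. Put $P_{m,i}=\pi_{k,i}+(1-c_{k,i})P_m$ if $m=U_i(k)$, and $P_{m,i}=P_m$ if $m$ is not in the range of $U_i$. Then $P_{m,i}$ is adapted to scale $m$, and its symbol equals $1$ at the origin. On Schwartz functions,
\[
\pi_{k,i}=\sum_{j\le U_i(k)}(P_{j,i}-P_{j-1,i})-(1-c_{k,i})\sum_{j\le U_i(k)}\Delta_j .
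\]
In both sums the summands have symbols vanishing at the origin, and they satisfy (b).

Expand the product over $i\ge2$, and absorb the bounded scalars $1-c_{k,i}$ into $\pi_{k,1}$. Set $Q_{U_1(k),1}=\pi_{k,1}$, and $Q_{j,1}=0$ for all other $j$. Let $\tilde U_i$ be a monotone extension of $U_i\circ U_1^{-1}$ to $\Z$. Each of the $2^{n-1}$ resulting terms is dominated by $\Pi^*_\Omega(\fv)$ for the cell
\[
\Omega=\{\jv:j_i\le\tilde U_i(j_1)\text{ for all }i\ge2\}.
\]
Every edge of this cell contains the index $1$, and $p_1<\infty$. So (a) holds, and Theorem \ref{main} applies. \qed

\end{document}
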